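\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\on}{\operatorname}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tors}{\mathrm{tors}}

\title{Non-algebraic geometrically trivial classes in dimension $\ell+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any two distinct primes $p$ and $\ell$, we construct a smooth projective $\F_p$-variety of dimension $\ell+2$ with the following property. Over every finite field of characteristic $p$, the integral $\ell$-adic Tate conjecture fails for it in codimension $2$, and geometrically trivial torsion classes account for the entire failure. For odd $\ell$, the smallest dimension previously known was $2\ell+3$. For $\ell=2$ our variety is a unirational fourfold, and we compute its third unramified cohomology group.
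\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth projective geometrically connected variety $X$ over a finite field $\F$, and a prime $\ell\neq\on{char}(\F)$. Put $G=\on{Gal}(\ov\F/\F)$ and $\ov X=X\times_\F\ov\F$. Two versions of the integral Tate conjecture ask for the surjectivity of the cycle maps
\begin{align}
CH^2(X)\otimes\Z_\ell&\to H^4(X,\Z_\ell(2)),\label{strong}\\
CH^2(X)\otimes\Z_\ell&\to H^4(\ov X,\Z_\ell(2))^G.\label{medium}
\end{align}
Their targets fit into the Hochschild--Serre sequence
\[0\to H^1(\F,H^3(\ov X,\Z_\ell(2)))\to H^4(X,\Z_\ell(2))\to H^4(\ov X,\Z_\ell(2))^G\to0.\]
We write $Z^4(X)$ for the cokernel of \eqref{strong}, and $T(X)\subset H^4(X,\Z_\ell(2))$ for the image of $H^1(\F,H^3(\ov X,\Z_\ell(2))_{\tors})$. The elements of $T(X)$ are torsion and vanish over $\ov\F$. The descent sequence of Colliot-Th\'el\`ene and Kahn \cite[Th\'eor\`eme 6.8]{CTK} begins with an injection
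\[\varphi_\ell\colon\on{Ker}(CH^2(X)\to CH^2(\ov X))\{\ell\}\to H^1(\F,H^3(\ov X,\Z_\ell(2))_{\tors})\]
compatible with \eqref{strong}. Thus $\varphi_\ell$ can be onto only if all of $T(X)$ is algebraic.

Scavia and Suzuki \cite[Theorem 1.4]{SS} found varieties of dimension $2\ell+3$, over finite fields containing $\mu_{\ell^2}$, for which \eqref{medium} is onto while \eqref{strong} and $\varphi_\ell$ are not. Benoist \cite[Theorem 1.4]{Ben} then obtained non-algebraic geometrically trivial classes over all finite fields, again in dimension $2\ell+3$. More is known when $\ell=2$. Over suitable finite fields there are fourfolds on which $T(X)$ is not algebraic \cite[Theorem 1.5]{SS}, but the surjectivity of \eqref{medium} for these was left open. There are also Fano examples of dimension $\geq6$ \cite[Theorem 1.6]{SS26}.

\begin{q}\label{question}
Given $\F$ and $\ell$, in which dimensions can \eqref{medium} be onto while \eqref{strong} and $\varphi_\ell$ are not?
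\end{q}

\subsection{Examples of dimension $\ell+2$}

Our main theorem roughly halves the dimension and puts no condition on the finite field.

\begin{thm}\label{main}
Let $p\neq\ell$ be primes. There is a smooth projective geometrically connected $\F_p$-variety $X_0$ of dimension $\ell+2$ with the following property. For every finite extension $\F/\F_p$, the variety $X=X_0\times_{\F_p}\F$ has $Z^4(X)$ non-zero, killed by $\ell$, and generated by the image of $T(X)$. In particular:

(i) the map \eqref{medium} is onto and the map \eqref{strong} is not;

(ii) the map $\varphi_\ell$ is not onto.
\end{thm}

For $\ell=2$ we prove a more precise statement.

\begin{thm}\label{fourfold}
Let $p$ be odd and $\ell=2$. The fourfold $X_0$ of Theorem \ref{main} may be chosen to admit a dominant rational map of degree $2$ from $\P^4$, to satisfy $H^3_{\nr}(\ov{X}_0,\Q_2/\Z_2(2))=0$, and to satisfy, for every $\F$,
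\[Z^4(X)\simeq H^3_{\nr}(X,\Q_2/\Z_2(2))\simeq
\begin{cases}(\Z/2)^2&\text{if $-1$ is a square in $\F$,}\\ \Z/2&\text{otherwise.}\end{cases}\]
\end{thm}

So already on a fourfold, $H^3_{\nr}$ can vanish over $\ov\F$ without vanishing over any finite field; in \cite[Theorem 1.6]{SS26} this is shown in dimension $\geq6$. Among separably rationally connected varieties, dimension $4$ is optimal: for such a threefold $X$, the map \eqref{strong} is onto by a theorem of Tian and Xu \cite[Theorem 1.3]{TX}, applied to $X\times\P^1\to\P^1$.

For arbitrary varieties we do not prove that $\ell+2$ is optimal, and Question \ref{question} is left open in dimensions $3,\dots,\ell+1$. Remark \ref{limit} shows that our obstruction vanishes in that range.

\subsection{New ingredients}

For odd $\ell$ we detect non-algebraic classes by Steenrod operations. This method is due to Atiyah and Hirzebruch \cite{AH}, and was extended to geometrically trivial classes in \cite{SS,Ben}. The obstruction is a class of degree $2\ell+2$ on $\ov X$. In those papers it is non-zero by the Lefschetz hyperplane theorem, which forces $\dim X\geq2\ell+3$. We instead pair it with a class of degree $2$ and compute the resulting intersection number.

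We first make this number non-zero on a tower $Y$ of curve fibrations. Each step of the tower turns a line bundle of order $\ell^{j+1}$ into one of order $\ell^j$. This construction is inspired by the iterated quotients of Benoist and Ottem \cite[\S5]{BO}. We have no control on $H^4(\ov Y)$, so we embed $Y$ in a quotient of a projective space, blow it up, and take a complete intersection in the manner of Godeaux and Serre. The intersection number only changes sign, and $Y$ now contributes to $H^4$ only through its $H^0$ and $H^2$.

For $\ell=2$ the last step fails, as $H^4$ is the middle cohomology. Here we use a variant of the quadric surface bundle of Hassett, Pirutka and Tschinkel \cite{HPT}. As in the work of Colliot-Th\'el\`ene--Ojanguren \cite{CTO} and Pirutka \cite{Pir}, the unramified classes are symbols on the base. We prove that they do not vanish by a reciprocity argument on the discriminant double cover.

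\subsection{Structure of the paper}

Section \ref{sec-crit} contains the numerical criterion. Section \ref{sec-odd} proves Theorem \ref{main} for odd $\ell$. Section \ref{sec-two}, which is independent of these, proves Theorem \ref{fourfold} and with it the case $\ell=2$.

\subsection{Notation}

All cohomology is \'etale. For an $\F$-variety $Z$ and finite or $\ell$-adic coefficients, we let
\[\iota\colon H^j(\ov Z)\to H^j(\ov Z)_G=H^1(\F,H^j(\ov Z))\hookrightarrow H^{j+1}(Z).\]
This map is natural in $Z$ and commutes with Bockstein maps up to sign. If $\epsilon\in H^1(\F,\Z_\ell)$ sends Frobenius to $1$, then $\iota(a_{\ov\F})=\pm\epsilon a$ for $a\in H^j(Z)$. Note that $T(X)=\iota(H^3(\ov X,\Z_\ell(2))_{\tors})$. We write $\wt\delta\colon H^j(-,\mu_\ell^{\otimes2})\to H^{j+1}(-,\Z_\ell(2))$ for the integral Bockstein. If $Z$ is smooth projective of pure dimension $d$, then $\int_Z\colon H^{2d}(Z,\mu_\ell^{\otimes d})\to\Z/\ell$ is the trace on $\ov Z$, summed over its components.

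We use the Tate conjecture for divisors on smooth projective $\F$-varieties $Z$ whose geometric components are dominated by products of curves. It holds by \cite[\S\S4--5]{Tate}, and implies that $\on{Pic}(Z)\otimes\Z_\ell\to H^2(Z,\Z_\ell(1))$ is onto.

\section{A numerical non-algebraicity criterion}\label{sec-crit}

In Sections \ref{sec-crit} and \ref{sec-odd}, the prime $\ell$ is odd and $d=\ell+2$.

The Steenrod operations $\beta$ and $\on P^1$ act naturally on $H^*(-,\mu_\ell^{\otimes r})$, and satisfy the Cartan formula and the usual instability relations \cite[\S2.2]{Ben}. Twists that are congruent modulo $\ell-1$ are identified. Let $\delta_r$ be the Bockstein of the extension $\mu_{\ell^2}^{\otimes r}$. We need two results of Benoist for a smooth projective $\F$-variety.

\begin{itemize}
\item[(B1)] We have $\delta_r(a)=\beta(a)+r\varpi a$ for a fixed class $\varpi\in H^1(\F,\Z/\ell)$ \cite[\S2.3]{Ben}.
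\item[(B2)] The operation $\on P^1$ sends the class of a cycle of codimension $2$ to the class of a cycle of codimension $\ell+1$ \cite[Theorem 1.1]{Ben}.
\end{itemize}

For $A\in H^2(Z,\mu_\ell^{\otimes2})$ and $B\in H^2(Z,\mu_\ell)$, set
\[\theta(A,B)=B\cdot\beta\on P^1\beta(A)\in H^{2d}(Z,\mu_\ell^{\otimes3})=H^{2d}(Z,\mu_\ell^{\otimes d}).\]

\begin{prop}\label{criterion}
Let $X$ be a smooth projective geometrically connected $\F$-variety of dimension $d$, with classes $A,B$ such that $\int_X\theta(A,B)\neq0$. Then $\alpha=\epsilon\cdot\wt\delta(A)\in T(X)$ is not algebraic.
\end{prop}

\begin{proof}
Since $\F$ has cohomological dimension $1$, the classes $\beta(\epsilon)$, $\on P^1(\epsilon)$ and $\varpi\epsilon$ vanish. By (B1), the reduction of $\alpha$ modulo $\ell$ is $\ov\alpha=\epsilon\cdot\beta(A)$, and
\[\delta_{\ell+1}\on P^1(\ov\alpha)=-\epsilon\cdot\beta\on P^1\beta(A).\]
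If $\alpha$ is algebraic, then $\on P^1(\ov\alpha)$ lifts to $\mu_{\ell^2}^{\otimes(\ell+1)}$ by (B2), so the left side is zero. Multiplying by $B$ gives $\epsilon\cdot\theta(A,B)=0$. But $G$ acts trivially on $H^{2d}(\ov X,\mu_\ell^{\otimes d})=\Z/\ell$, so $\iota$ is injective on this group. Hence $\int_X\theta(A,B)=0$, a contradiction.
\end{proof}

For classes $\chi_1,\chi_2$ of degree $1$ and $y_i=\beta(\chi_i)$, the Cartan formula gives
\begin{equation}\label{dickson}
\beta\on P^1\beta(\chi_1\chi_2)=y_1^\ell y_2-y_1y_2^\ell.
\end{equation}

\begin{rem}\label{limit}
If $\dim X\leq\ell$, then $H^{2\ell+2}(X,\mu_\ell^{\otimes(\ell+1)})=0$. If $\dim X=\ell+1$, this group is dual to $H^1(X,\Z/\ell)$, hence spanned by closed points by Chebotarev's theorem. So (B2) puts no constraint on classes of degree $4$ in dimension less than $\ell+2$.
\end{rem}

\section{Proof of Theorem \ref{main} for odd $\ell$}\label{sec-odd}

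\subsection{A tower of curve fibrations}

Let $Z$ be a smooth projective geometrically connected variety over a finite field $k$ of characteristic $p$, and let $m>1$ be a power of $\ell$. Call $g\in k(Z)^\times$ \emph{$m$-divisible} if $\on{div}(g)=mD$ for some divisor $D$. The \emph{classes} of $(g,m)$ are the Kummer class $\chi\in H^1(Z,\mu_\ell)$ of $g$ and the cycle class $y=[D]\in H^2(Z,\mu_\ell)$. If $m=\ell$, then $\beta(\chi)=\pm y$ on $\ov Z$.

\begin{lem}\label{step}
Let $n>1$ be a power of $\ell$, let $e\in\{1,\ell\}$, and put $m=en$. Let $g$ be an $m$-divisible function on $Z$, with classes $\chi,y$. There exist a smooth projective morphism $\pi\colon Z^+\to Z$ whose fibers are geometrically connected curves, and an $n$-divisible function $g^+$ on $Z^+$, with classes $\chi^+,y^+$, such that:

(a) if $e=\ell$, then $\pi_*(\chi^+(y^+)^j)=-\chi y^{j-1}$ for all $j\geq1$;

(b) if $e=1$, then $\pi_*(\chi^+y^+)=-\chi/2$;

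(c) if $\ov Z$ has a finite \'etale cover by a product of curves, then so does $\ov{Z^+}$.
\end{lem}

\begin{proof}
Let $\wt Z\to Z$ be the $\mu_m$-torsor given generically by $\gamma^m=g$. Let $C$ be the smooth projective model of the curve
\[v^m=t(1-t)^e.\]
As $1+e$ is prime to $\ell$, the cover $t\colon C\to\P^1$ is totally ramified over $0$ and $\infty$. Over $1$ it has $e$ geometric points, each of ramification index $n$, and the function $v^n/(1-t)$ maps them bijectively to $\mu_e$. Put
\[Z^+=(\wt Z\times C)/\mu_m,\qquad \zeta\cdot(\gamma,v)=(\zeta\gamma,\zeta^{-1}v).\]
The action is free, and $\pi\colon Z^+\to Z$ is \'etale locally a product with $C$. Part (c) follows, since a connected finite \'etale cover of a product of projective curves over $\ov k$ is itself covered by such a product.

The fibers of $t\colon Z^+\to\P^1$ over $0,1,\infty$ are $mD_0$, $nD_1$, $mD_\infty$. Here $D_0$ and $D_\infty$ are sections of $\pi$, and $D_1\to Z$ is \'etale of degree $e$. The function $z=\gamma v$ descends to $Z^+$ and satisfies $z^m=gt(1-t)^e$. Set $g^+=z^n/(1-t)$, so that $(g^+)^e=gt$. Then
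\[\on{div}(g^+)=n(\pi^*D+D_0-D_\infty),\qquad\on{div}(z)=\pi^*D+D_0+D_1-(1+e)D_\infty.\]
Thus $g^+$ is $n$-divisible, and
\begin{equation}\label{yplus}
y^+=\pi^*y+[D_0]-[D_\infty]=e[D_\infty]-[D_1].
\end{equation}
By the first equality, $y^+$ and $\pi^*y$ agree on $D_1$. The generic fiber of $D_1\to Z$ is the algebra $k(Z)[g^+]/((g^+)^e-g)$, in which $g^+$ has norm $g$. Hence $\pi_*(\chi^+[D_1])=\chi$.

If $e=\ell$, then $y^+=-[D_1]$ by \eqref{yplus}. So $(y^+)^j=-[D_1]\cdot\pi^*y^{j-1}$, which gives (a).

If $e=1$, then $(g^+)^2=z^n\cdot gt/(1-t)$. The function $t/(1-t)$ equals $-1$ on $D_\infty$, so $2\chi^+|_{D_\infty}=\chi$. Now \eqref{yplus} gives $\pi_*(\chi^+y^+)=\chi/2-\chi$, which is (b).
\end{proof}

\begin{prop}\label{tower}
There exist a finite extension $k/\F_p$ of degree prime to $\ell$, a smooth projective geometrically connected $k$-variety $Y$ of dimension $d$, and classes $\chi_1,\chi_2\in H^1(Y,\mu_\ell)$ and $\psi\in H^1(Y,\Z/\ell)$, such that $\ov Y$ is dominated by a product of curves and
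\[\int_Y\theta(\chi_1\chi_2,\chi_1\psi)\neq0.\]
\end{prop}

\begin{proof}
Put $N=\ell^{\ell+1}$ and fix a primitive $\ell$-th root of unity $\zeta$. Consider elliptic curves $E$ with points $P_1$ and $P_2$, of orders $N$ and $\ell$, such that the Weil pairing of $(N/\ell)P_1$ and $P_2$ is $\zeta$. Since $\ell\geq3$, they have a fine moduli space, which is a smooth curve over $\F_p(\zeta)$. Over $\ov\F_p$ it is covered by the modular curve of full level $N$ with fixed Weil pairing, so it is geometrically connected \cite[Corollary 10.9.2]{KM}. By the Weil bounds it has a point over some extension $k$ of $\F_p(\zeta)$ of degree prime to $\ell$. Fix the corresponding triple $(E,P_1,P_2)$.

Choose $g_1,g_2\in k(E)$ with divisors $N(P_1-0)$ and $\ell(P_2-0)$, and let $a_1,a_2$ be their Kummer classes in $H^1(E,\mu_\ell)$. They correspond to the points $(N/\ell)P_1$ and $P_2$, so $a_1a_2\neq0$ on $\ov E$.

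Apply Lemma \ref{step} to $g_2$, with $e=1$ and $n=\ell$. We get a surface $S\to E$ and an $\ell$-divisible function on it, with classes $\chi_2,y_2$, such that $\chi_2y_2$ pushes forward to $-a_2/2$. Next pull $g_1$ back to $S$, and apply the lemma $\ell$ times in succession, with $e=\ell$ and $m=\ell^{\ell+1},\ell^\ell,\dots,\ell^2$. We get $Y\to S$ of relative dimension $\ell$ and an $\ell$-divisible function on $Y$, with classes $\chi_1,y_1$. By (a), the class $\chi_1y_1^\ell$ pushes forward to $-a_1$ on $S$. By (c), $\ov Y$ is dominated by a product of curves.

Identify $\mu_\ell$ with $\Z/\ell$ using $\zeta$, and put $\psi=\chi_2$. Since $S$ is a surface, $y_2^\ell=0$. By \eqref{dickson} and the projection formula,
\[\int_Y\theta(\chi_1\chi_2,\chi_1\psi)=\pm\int_Y\chi_1y_1^\ell\,\chi_2y_2=\pm\int_Sa_1\chi_2y_2=\pm\frac12\int_Ea_1a_2\neq0.\qedhere\]
\end{proof}

\subsection{A complete intersection in a blow-up}

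From now on, regard $Y$ as an $\F_p$-scheme. This multiplies the integral of Proposition \ref{tower} by $[k:\F_p]$, so it remains non-zero.

Consider the finite \'etale $\F_p$-group schemes
\[H=\mu_\ell\times\mu_\ell\times\Z/\ell,\qquad\Gamma=H\rtimes\Z/2,\]
where $\Z/2$ acts by inversion. Let $\wt Y\to Y$ be the $\Gamma$-torsor induced by the $H$-torsor $(\chi_1,\chi_2,\psi)$. A high power of an ample line bundle on $Y$ embeds $\wt Y$ equivariantly in $\P(V)$, for some representation $V$ of $\Gamma$. Let $U\subset\P(V)$ be the open set where $\Gamma$ acts freely. After adding copies of the regular representation to $V$, we may assume that its complement has codimension $\geq d+2$. Put $R=\P(V)/\Gamma$ and $R^0=U/\Gamma$. Then $R$ is projective, $R^0$ is smooth, and $Y\subset R^0$.

The torsor $U\to U/H$ extends $\chi_1,\chi_2,\psi$ to $U/H$, and the involution of $U/H$ over $R^0$ changes their signs. As $\ell$ is odd, $\chi_1\chi_2$ and $\chi_1\psi$ descend to classes $A$ and $B$ on $R^0$. Write $\theta=\theta(A,B)$, so that $\int_Y\theta\neq0$.

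\begin{lem}\label{ambient}
The group $H^3(\ov{R^0},\Z_\ell(2))$ is killed by $\ell$. For every finite extension $\F/\F_p$, its image under $\iota$ and the algebraic classes generate $H^4(R^0_\F,\Z_\ell(2))$.
\end{lem}

\begin{proof}
By purity, $\ov U$ has the cohomology of $\P(V)$ in degrees $\leq4$. The bundle $\mathcal O(1)$ descends to $R^0$; let $h$ be its class. The spectral sequence of the torsor $U\to R^0$ then identifies $H^*(\ov{R^0},\Z_\ell)$ with $H^*(\ov\Gamma,\Z_\ell)[h]$ in degrees $\leq4$.

Now $H^i(\ov\Gamma,\Z_\ell)$ is the part of $H^i(\ov H,\Z_\ell)$ fixed by inversion, and is killed by $\ell$ for $i>0$. With $M$ the character group of $\ov H$, the groups $H^i(\ov H,\Z_\ell)$ for $i=1,2,3,4$ are
\[0,\qquad M,\qquad\Lambda^2M,\qquad\on{Sym}^2M\oplus\Lambda^3M.\]
Inversion acts by $-1$ on $M$ and on $\Lambda^3M$. This proves the first claim. It also shows that $H^4(\ov{R^0},\Z_\ell(2))$ is generated by $h^2$ and by the push-forwards from $\ov{U/H}$ of products of first Chern classes of characters. These cycles are defined over $\F(\mu_\ell)$, which has degree prime to $\ell$ over $\F$. Taking norms, we see that every $G$-invariant class comes from $CH^2(R^0_\F)\otimes\Z_\ell$. The Hochschild--Serre sequence gives the second claim.
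\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for odd $\ell$]
Let $W$ be the blow-up of $R$ along $Y$, with exceptional divisor $\mathcal E$, and let $W^0\subset W$ be the preimage of $R^0$. Write $\dim W=d+c$. Choose a line bundle $\mathcal M$ on $R$ such that $\mathcal L=\mathcal M^{\otimes\ell}(-\mathcal E)$ is very ample on $W$.

By Poonen's Bertini theorem \cite[Theorem 1.2]{Poo}, in every large degree there is a hypersurface over $\F_p$ which is transverse to a given smooth quasi-projective scheme and avoids finitely many given closed points outside it. We may therefore cut $W$ successively by $c$ hypersurfaces for $\mathcal L$, of degrees $\equiv1\pmod\ell$, so that each cut is transverse in $W^0$ and lowers the dimension of the part outside $W^0$. Since $\dim(W\setminus W^0)\leq c-2$, the first $c-1$ cuts give a smooth projective variety $X'\subset W^0$ of dimension $d+1$. The last cut gives a smooth divisor $X_0\subset X'$. Let $X=X_0\times_{\F_p}\F$.

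We first bound $Z^4(X)$. Let $\wt W$ be the blow-up of $\P(V)$ along $\wt Y$. It is smooth, projective and finite over $W$. Let $\wt X\subset\wt W^0$ be the preimages of $X_0\subset W^0$. The complement of $\wt X$ in $\wt W$ is a union of $c$ affine open sets. By Artin vanishing and Poincar\'e duality, the pair $(\wt W,\wt X)$ has no cohomology over $\ov\F$ in degrees $\leq d$. By purity the same holds for $(\wt W^0,\wt X)$. By the Hochschild--Serre spectral sequences for $\Gamma$ and $G$, it holds for $(W^0,X_0)$ over $\ov\F$ and over $\F$.

Hence $X_0$ is geometrically connected and, as $d\geq5$,
\[H^4(X,\Z_\ell(2))\simeq H^4(W^0_\F,\Z_\ell(2)).\]
By the blow-up formula, this group is generated by $H^4(R^0_\F,\Z_\ell(2))$ together with the images of $H^2(Y_\F,\Z_\ell(1))$ and $H^0(Y_\F,\Z_\ell)$ under algebraic correspondences. The last two groups are algebraic, the former by the Tate conjecture for divisors on $Y_\F$. By Lemma \ref{ambient}, $Z^4(X)$ is killed by $\ell$ and generated by the image of $T(X)$.

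It remains to see that $Z^4(X)\neq0$. Modulo $\ell$, the class of $X_0$ in $X'$ is $-[\mathcal E]$. Moreover $\mathcal E\to Y$ is a $\P^{c-1}$-bundle, and $\mathcal L$ restricts to $\mathcal O(1)$ on its fibers. Since $X'$ and $\mathcal E$ are both proper subvarieties of the smooth variety $W^0$, we get
\[\int_{X_0}\theta=-\int_{X'}\theta\cdot[\mathcal E]=-\int_{\mathcal E}\theta\cdot c_1(\mathcal L)^{c-1}=-\int_Y\theta\neq0.\]
This number does not depend on $\F$, so Proposition \ref{criterion} applies to $X$.
\end{proof}

\section{Proof of Theorem \ref{fourfold}}\label{sec-two}

In this section $p$ is odd and $\ell=2$. For a field $K$ we abbreviate $H^3(K,\Q_2/\Z_2(2))$ to $H^3(K)$, and similarly for $H^3_{\nr}$. By Merkurjev's theorem, $H^3(K,\Z/2)$ is a subgroup of $H^3(K)$.

\subsection{The fourfold}

Choose $r\in\F_p^\times$ as follows. If $p=3$ or $p\equiv1\pmod4$, take $r=1$. Otherwise take $r$ such that $r$ and $1+4r$ are non-squares. This is possible because $\F_p$ then contains $(p-3)/4$ pairs of consecutive non-squares. On $\P^2$, with coordinates $[z:w:x]$, put
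\[\Delta=w^2-4xz,\qquad q_1=z^2-\Delta,\qquad q_2=x^2-r^2\Delta,\qquad f=-q_1q_2.\]
Setting $z=1$, we view these as elements of $K=\F(w,x)$. Let $Q/K$ be the quadric surface defined by the form
\[\langle1,-x,-f,xf\Delta\rangle.\]
Its discriminant extension $K'=K(\sqrt\Delta)=\F(s,t)$ corresponds to the double cover
\[\rho\colon\P^1\times\P^1\to\P^2,\qquad w=s+t,\quad x=st,\quad\Delta=(s-t)^2.\]
Over the rational field $K(\sqrt x)$, the quadric $Q$ is isotropic, hence rational. So $K(Q)$ has a quadratic extension which is purely transcendental over $\F$.

\begin{lem}\label{model}
There is a smooth projective geometrically connected fourfold $X_0/\F_p$ such that, for every $\F$, the variety $X=X_0\times_{\F_p}\F$ has function field $K(Q)$ and $Z^4(X)$ is finite.
\end{lem}

\begin{proof}
Work over $\F_p$. The field $\wt K=K(\sqrt x,\sqrt f,\sqrt\Delta)$ is geometrically integral and Galois over $K$, with group $\Gamma_0=(\Z/2)^3$. It has a $\Gamma_0$-equivariant smooth projective model $S$, by canonical resolution of surfaces \cite{Lip}. Let $\Gamma_0$ act on the split quadric $Q_0$ of $\langle1,-1,-1,1\rangle$ by changing the signs of the last three coordinates, as it changes those of $\sqrt x,\sqrt f,\sqrt{xf\Delta}$. Then $K(Q)$ is the field of $\Gamma_0$-invariant functions on $V_0=S\times Q_0$.

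Given $V_j$ with a faithful action of $\Gamma_j\neq1$, choose $1\neq\gamma\in\Gamma_j$. Blow up its fixed locus, which is smooth and $\Gamma_j$-stable, and divide by $\gamma$. On the blow-up the fixed locus of $\gamma$ is a divisor, so the quotient $V_{j+1}$ is smooth and projective. It carries a faithful action of $\Gamma_{j+1}=\Gamma_j/\langle\gamma\rangle$. Put $X_0=V_3$.

Every component of the fixed locus in $\ov V_j$ of a non-trivial subgroup of $\Gamma_j$ is dominated by a product of curves. For $j=0$ this holds because $\Gamma_0$ acts faithfully on both surfaces. After a blow-up, each such component is birational to an earlier one or is a projective bundle over one. After a quotient, each is the image of an earlier one.

We deduce that all Tate classes in $H^4(\ov V_j,\Q_2(2))^{\Gamma_j}$ are algebraic. For $j=0$, note that $\on{Gal}(\wt K/K')$ acts trivially on $H^2(\ov Q_0,\Q_2)$, and that its invariants in $H^2(\ov S,\Q_2(1))$ are spanned by divisors because $K'$ is rational. The K\"unneth formula then gives the claim. Each blow-up only adds copies of $H^0$ and $H^2$ of fixed components, and these satisfy the Tate conjecture for divisors. So the claim holds for $j=3$. Finally, $H^4(X,\Q_2(2))=H^4(\ov X,\Q_2(2))^G$ by weights, and hence $Z^4(X)$ is finite.
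\end{proof}

Fix a non-square $c\in\F$, and define the symbols
\[A=(x,f),\qquad A_i=(x,q_i),\qquad\xi_i=(c)\cdot A_i\qquad(i=1,2).\]
Thus $A=A_1+A_2+(x,-1)$. Over $K'$ the form defining $Q$ is the norm form of $A$, so $A$ vanishes over $K'(Q)$. With $N=N_{K'/K}$, the projection formula gives
\begin{equation}\label{norms}
A\cdot(Ng)=0\ \text{ in }H^3(K(Q))\quad\text{for all }g\in K'^\times.
\end{equation}

\subsection{Local invariants}

Let $L_1=\{x=0\}$, $L_2=\{z=0\}$ and $C_i=\{q_i=0\}$. Put $D_i=L_i\cup C_i$ and $D=D_1\cup D_2$. The class $A$ ramifies exactly along these four smooth curves $C$. Its residues, and the preimages of the curves, are as follows.
\[\begin{array}{c|c|c}
C&\partial_CA&\rho^{-1}(C)\\\hline
L_1&1-w^2&\{s=0\}\cup\{t=0\}\\
C_1&x&\{t-s=\pm1\}\\
L_2&1-r^2(w/x)^2&\{s=\infty\}\cup\{t=\infty\}\\
C_2&x&\{r/t-r/s=\pm1\}
\end{array}\]
Let $E_C/\F(C)$ be the quadratic extension defined by $\partial_CA$. Each of the eight curves in the last column maps isomorphically to its image. The involution $(s,t)\mapsto(r/s,r/t)$ exchanges $\rho^{-1}(D_1)$ and $\rho^{-1}(D_2)$.

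Each singular point of $D$ lies on exactly two components. These points are:
\begin{itemize}
\item[--] the rational points $M_i,M_i'$ of $L_i\cap C_i$, where we take $M_1=[1:1:0]$;
\item[--] the point $O=[0:1:0]$ of $L_1\cap L_2$;
\item[--] the point $[1:0:0]$ of $L_1\cap C_2$ and the point $[0:0:1]$ of $L_2\cap C_1$, which are the only points of $D$ with $\Delta=0$;
\item[--] the points of $C_1\cap C_2$, given by $z=1$, $x=\pm r$, $w^2=1+4x$.
\end{itemize}
The extensions $E_C$ ramify exactly at the points $M_i,M_i'$. They split at the points of the third kind; for example, $x=s(s+1)$ on $C_1$ is a square at $s=\infty$. By the choice of $r$, they split at the points of the fourth kind, except possibly at $P=[1:0:-1]$ when $p=3$. Indeed, if $3<p\equiv3\pmod4$, then $-r$ is a square, and the residue field of a point with $x=r$ contains $\F_{p^2}$. Finally, they split at $O$, and at $P$, if and only if $-1$ is a square in $\F$.

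Let $\Sigma$ consist of $M_1,M_1',M_2,M_2',O$, together with $P$ if $p=3$. When $p\neq3$, all terms involving $P$ below are zero by convention. Each point of $\Sigma$ has two preimages under $\rho$. Both are rational, and each lies on exactly two of the eight curves.

Call $\xi\in H^3(K)$ \emph{admissible} if it has no residues outside $D$ and each residue $\partial_C\xi\in\on{Br}(\F(C))$, for $C\subset D$, is split by $E_C$. Define admissible classes in $H^3(K')$ in the same way, using the eight curves. The second condition is automatic for classes of the form $A\cdot(g)$.

\begin{lem}\label{invariants}
Let $\xi\in H^3(K)$ be admissible. The local invariants $\on{inv}_y(\partial_C\xi)$ vanish for $y\notin\Sigma$. For $y\in\Sigma$, the two curves through $y$ give the same invariant $n_\xi(y)\in\Z/2$, and the $n_\xi(y)$ sum to zero on each of the four curves.

The same holds for an admissible $\eta\in H^3(K')$, with $\rho^{-1}(\Sigma)$ and the eight curves. If $\xi=\on{cores}_{K'/K}(\eta)$ and $\rho^{-1}(y)=\{y',y''\}$, then $n_\xi(y)=n_\eta(y')+n_\eta(y'')$.
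\end{lem}

\begin{proof}
Residues form a complex \cite[\S1]{Kato}: for every closed point $y$ we have $\sum_{C\ni y}\on{inv}_y(\partial_C\xi)=0$. So the invariant vanishes at a point lying on only one curve, and the two invariants agree at a point lying on two. It also vanishes wherever $E_C$ splits. The sum over a curve is zero by the reciprocity law for $\F(C)$. The argument for $\eta$ is the same, and the last formula holds because residues commute with corestriction.
\end{proof}

Along $D_i$ the class $A_i$ has the same residues as $A$. Its only other residue is the constant $-1$, along the other line. As $(c,-1)=0$, the class $\xi_i$ is admissible, and
\begin{equation}\label{xi}
n_{\xi_i}(M_i)=1,\qquad n_{\xi_i}(M_{3-i})=n_{\xi_i}(O)=n_{\xi_i}(P)=0.
\end{equation}

\subsection{The third unramified cohomology group}

\begin{lem}\label{upper}
The group $H^3_{\nr}(X)$ is contained in the subgroup of $H^3(K(Q))$ generated by the images of $\xi_1$ and $\xi_2$.
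\end{lem}

\begin{proof}
For a quadric surface, every class of $H^3(K(Q))$ which is unramified over $K$ comes from $H^3(K)$ \cite[Theorem 5]{KRS}. So let $\xi\in H^3(K)$ have image in $H^3_{\nr}(X)$.

Let $C\subset\P^2$ be an integral curve. The form $\langle1,-xz,-f,xzf\Delta\rangle$ gives a model of $Q$ over the local ring of $C$ with integral special fiber. The generic point of this fiber defines a valuation of $K(Q)$ with ramification index $1$. Hence $\partial_C\xi$ vanishes over the function field of the fiber. There are three cases.

If $C\subset D$, that field is purely transcendental over $E_C$, so $E_C$ splits $\partial_C\xi$. If $C=\{\Delta=0\}$, the fiber is a cone over the conic of $(x,f)$. This conic is split because $x=s^2$ on $C$, so $\partial_C\xi=0$.

For any other $C$, the fiber is a smooth quadric surface. So either $\partial_C\xi=0$, or $\Delta$ is a square in $\F(C)$ and $\partial_C\xi=A|_C$. In the latter case $C$ has an equation $Ng$ with $g\in\F[s,t]$. Subtracting $A\cdot(Ng)$ removes the residue along $C$ and creates none outside $D$. By \eqref{norms}, we may thus assume that $\xi$ is admissible.

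We may also assume that $n_\xi(P)=0$. This is automatic unless $p=3$ and $-1$ is a non-square. In that case consider $A\cdot(N(s+1))$. On the line $s=-1$ we have $A=(-t,t(t-1)^2)=0$, so this class is admissible. Its residue along $C_1=\rho(\{t=s+1\})$ is $(s(s+1),(s+1)(s+2))$. This has non-zero invariant at $s=1$, which is the point $P$. We subtract this class if necessary.

By \eqref{xi}, after subtracting a combination of $\xi_1$ and $\xi_2$ we have $n_\xi(M_1)=n_\xi(M_2)=n_\xi(P)=0$. Lemma \ref{invariants} on $C_i$ gives $n_\xi(M_i')=0$, and then on $L_1$ it gives $n_\xi(O)=0$. By the Hasse principle for the Brauer group of $\F(C)$, all residues of $\xi$ vanish. Hence $\xi\in H^3_{\nr}(\P^2_\F)=0$.
\end{proof}

\begin{lem}\label{lower}
Let $(a_1,a_2)\in(\Z/2)^2$ be non-zero. Then $\xi=a_1\xi_1+a_2\xi_2$ vanishes over $K(Q)$ if and only if $a_1=a_2$ and $-1$ is not a square in $\F$.
\end{lem}

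\begin{proof}
We have $(x,\Delta)=0$, since $\Delta=w^2-4x$. So if $-1$ is not a square, then $\xi_1+\xi_2=A\cdot(-\Delta)=A\cdot(N(s-t))$, which vanishes over $K(Q)$ by \eqref{norms}.

Conversely, suppose that $\xi$ vanishes over $K(Q)$. By Arason's theorem \cite[Satz 5.6]{Ara}, $\xi$ is the class of a $3$-fold Pfister form containing a scalar multiple of $\langle1,-x,-f,xf\Delta\rangle$. As Pfister forms are round, it contains this form itself. It is therefore isometric to $\phi\perp-h\phi$ for some $h\in K^\times$, where $\phi=\langle1,-x,-f,xf\rangle$, and $\xi=A\cdot(h)$. By Witt cancellation, $\langle xf\rangle\perp-h\phi$ represents $xf\Delta$. Thus $h\nu=xf(u^2-\Delta)$ for some $u\in K$ and some non-zero value $\nu$ of $\phi$. Both $\nu$ and $xf$ are reduced norms of $A$, so $\xi=A\cdot(Ng)$ with $g=u+s-t$.

Factor $g$ into powers of irreducible polynomials of $\F[s,t]$. The class $A\cdot(Ng)$ is unchanged if we replace a factor by its conjugate, or discard constants, squares or symmetric factors. We may therefore assume that $g$ is a product of irreducible polynomials whose curves map birationally onto pairwise distinct curves $C\subset\P^2$. If such a curve $C$ is not in $D$, then $A|_C=\partial_C\xi=0$. It follows that $\eta=A\cdot(g)\in H^3(K')$ is admissible. Its corestriction is $\xi$.

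Since $n_\xi(O)=n_\xi(P)=0$, Lemma \ref{invariants} shows that $n_\eta$ takes a single value $b$ on $\rho^{-1}(O)$ and a single value $b'$ on $\rho^{-1}(P)$. Summing over the curves $t=0$ and $t=s+1$ gives
\[n_\eta(1,0)+n_\eta(-1,0)=b,\qquad n_\eta(-1,0)+n_\eta(0,1)=b'.\]
The preimages of $M_1$ are $(1,0)$ and $(0,1)$, so $a_1=n_\xi(M_1)=b+b'$. The same computation on $\rho^{-1}(D_2)$ gives $a_2=b+b'$. If $-1$ were a square, the $E_C$ would split at $O$ and $P$. We would then have $b=b'=0$, and so $a_1=a_2=0$.
\end{proof}

\begin{lem}\label{brauer}
The images of $A_1$ and $A_2$ in $\on{Br}(\ov\F(X))$ lie in $\on{Br}(\ov X)$.
\end{lem}

\begin{proof}
We follow the method of \cite[Proposition 11]{HPT}. Over $\ov\F$ we have $A=A_1+A_2$, and $A_i$ ramifies only along $D_i$. Let $v$ be the valuation of a prime divisor of $\ov X$, let $K_v$ be the henselization of $\ov\F(X)$ at $v$, and let $y\in\P^2_{\ov\F}$ be the center of $v$. We treat $A_1$, the case of $A_2$ being symmetric.

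If $y\notin D_1$, then $A_1\in\on{Br}(\mathcal O_y)$ by purity, so $\partial_vA_1=0$.

Suppose that $y$ is a closed point of $D_1$ other than $M_1$ and $M_1'$. Then $y$ is a smooth point of $D_1$, and the residue of $A_1$ is unramified at $y$. So $A_1$ is unramified on the strictly henselian ring $\mathcal O_y^h$, hence trivial over its fraction field, and therefore over $K_v$.

Otherwise $y$ is $M_1$, $M_1'$ or a generic point of $D_1$. Then $\Delta$ is a non-zero square in the residue field of $y$, hence a square in $K_v$. Since $Q$ has a $K_v$-point, $A$ splits over $K_v$, and so $A_1=A_2$ there. As $y\notin D_2$, we get $\partial_vA_1=\partial_vA_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourfold}]
By Lemma \ref{brauer}, each $A_i$ lifts to a class $b_i\in H^2(\ov X,\Z/2)$. By the naturality of $\iota$, the class $\iota(b_i)\in H^3(X,\Z/2)$ restricts to $\epsilon\cdot A_i=\xi_i$ at the generic point. So the $\xi_i$ are unramified on $X$, and Lemmas \ref{upper} and \ref{lower} show that $H^3_{\nr}(X)$ is as stated. The $\xi_i$ vanish over $\F(\sqrt c)$. Passing to the limit over $\F$ gives $H^3_{\nr}(\ov X)=0$.

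The classes $\alpha_i=\wt\delta(\iota(b_i))=\pm\iota(\wt\delta(b_i))$ lie in $T(X)$ and are killed by $2$. Suppose that $a_1\alpha_1+a_2\alpha_2$ is algebraic. Then it vanishes on an open set $U\subset X$ whose complement has codimension $\geq2$. So the image of $a_1\iota(b_1)+a_2\iota(b_2)$ in $H^3(U,\Q_2/\Z_2(2))$ comes from $H^3(U,\Q_2(2))$. The image of this vector space in $H^3(K(Q))$ is a divisible subgroup of the finite group $H^3_{\nr}(X)$, hence is zero. Thus $a_1\xi_1+a_2\xi_2$ vanishes over $K(Q)$.

It follows that the subgroup of $Z^4(X)$ generated by $\alpha_1$ and $\alpha_2$ surjects onto $H^3_{\nr}(X)$. On the other hand, $Z^4(X)_{\tors}$ is isomorphic to the quotient of $H^3_{\nr}(X)$ by its maximal divisible subgroup, by \cite[Th\'eor\`eme 1.1]{Kahn} and \cite[Th\'eor\`eme 2.2]{CTK}. Since $Z^4(X)$ is finite by Lemma \ref{model}, it is isomorphic to $H^3_{\nr}(X)$. Comparing orders, it is generated by $\alpha_1$ and $\alpha_2$. This proves Theorem \ref{fourfold}, and Theorem \ref{main} for $\ell=2$.
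\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} J.~K. Arason. Cohomologische Invarianten quadratischer Formen. \emph{J. Algebra} 36 (1975), 448--491.

\bibitem{AH} M.~F. Atiyah and F. Hirzebruch. Analytic cycles on complex manifolds. \emph{Topology} 1 (1962), 25--45.

\bibitem{Ben} O. Benoist. Steenrod operations and algebraic classes. arXiv:2209.03685.

\bibitem{BO} O. Benoist and J.~C. Ottem. Two coniveau filtrations. \emph{Duke Math. J.} 170 (2021), 2719--2753.

\bibitem{CTK} J.-L. Colliot-Th\'el\`ene and B. Kahn. Cycles de codimension 2 et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis. \emph{J. K-Theory} 11 (2013), 1--53.

\bibitem{CTO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren. Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford. \emph{Invent. Math.} 97 (1989), 141--158.

\bibitem{HPT} B. Hassett, A. Pirutka and Yu. Tschinkel. Stable rationality of quadric surface bundles over surfaces. \emph{Acta Math.} 220 (2018), 341--365.

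\bibitem{Kahn} B. Kahn. Classes de cycles motiviques \'etales. \emph{Algebra Number Theory} 6 (2012), 1369--1407.

\bibitem{KRS} B. Kahn, M. Rost and R. Sujatha. Unramified cohomology of quadrics, I. \emph{Amer. J. Math.} 120 (1998), 841--891.

\bibitem{Kato} K. Kato. A Hasse principle for two dimensional global fields. \emph{J. Reine Angew. Math.} 366 (1986), 142--183.

\bibitem{KM} N. Katz and B. Mazur. \emph{Arithmetic moduli of elliptic curves}. Ann. of Math. Studies 108, Princeton University Press, 1985.

\bibitem{Lip} J. Lipman. Desingularization of two-dimensional schemes. \emph{Ann. of Math.} 107 (1978), 151--207.

\bibitem{Pir} A. Pirutka. Sur le groupe de Chow de codimension deux des vari\'et\'es sur les corps finis. \emph{Algebra Number Theory} 5 (2011), 803--817.

\bibitem{Poo} B. Poonen. Bertini theorems over finite fields. \emph{Ann. of Math.} 160 (2004), 1099--1127.

\bibitem{SS} F. Scavia and F. Suzuki. Non-algebraic geometrically trivial cohomology classes over finite fields. arXiv:2206.12732, version of September 2024.

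\bibitem{SS26} F. Scavia and F. Suzuki. Vanishing of degree $3$ unramified cohomology over finite fields. arXiv:2609.36188.

\bibitem{Tate} J. Tate. Conjectures on algebraic cycles in $\ell$-adic cohomology. In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 71--83.

\bibitem{TX} Z. Tian and Z. Xu. Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties. arXiv:2612.03876.

\end{thebibliography}
\end{document}
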